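\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cc}{\mathbf c}
\newcommand{\into}{\int_\Omega}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The optimal number of bubbles]{The optimal number of bubbles for the\\ Liouville equation with singular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$-\Delta u=\e^2e^u-4\pi\sum_{p\in Z}\alpha_p\delta_p\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,$$
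in a smooth bounded planar domain, with $Z\subset\Omega$ finite and $\alpha_p>0$. We prove that solutions with $\e^2\into e^u\to8\pi N$ exist as $\e\to0$ if $\Omega$ is not simply connected, or two of the weights are not integers, or $N\le1+\sum_p\alpha_p$. In every other case they fail to exist for a suitable position of the sources in the disc. The solutions blow up at $N$ distinct points of $\Omega\setminus Z$ if no weight belongs to $\{1,\dots,N-1\}$. For arbitrary weights the same holds after an arbitrarily small perturbation of $\Omega$, and an example shows that the perturbation cannot be avoided. This extends a theorem of D'Aprile and clarifies the role of both of its hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2=\C$ be a bounded domain with smooth boundary, let $Z\subset\Omega$ be finite, and let a weight $\alpha_p>0$ be attached to each $p\in Z$. We study, as $\e\to0$, the problem
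\begin{equation}\label{P}
\left\{\begin{aligned}&-\Delta u=\e^2e^u-4\pi\sum_{p\in Z}\alpha_p\delta_p&&\hbox{in }\Omega,\\&u=0&&\hbox{on }\partial\Omega.\end{aligned}\right.
\end{equation}
It models vortices in planar Euler flows and in self-dual gauge theories. In the latter the weights are multiplicities, so integer weights are of particular interest. We call $\e^2\into e^u$ the \emph{mass} of $u$, and we put $\alpha_x=0$ for $x\notin Z$.

Solutions with bounded mass concentrate at finitely many points, and a blow-up point $x$ carries the mass $8\pi(1+\alpha_x)$; see \cite{BrM,LS,NS} for $Z=\emptyset$ and \cite{BT} in general. Let $G$ be the Dirichlet Green's function of $\Omega$ and $H(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$. If the blow-up points $\xi_1,\dots,\xi_N$ avoid $Z$, they form a critical point of
$$\Psi(\xi)=\frac12\sum_{j}H(\xi_j,\xi_j)-\sum_{p\in Z}\frac{\alpha_p}2\sum_{j}G(\xi_j,p)+\frac12\sum_{j\ne k}G(\xi_j,\xi_k).$$
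Conversely, stable critical points of $\Psi$ generate solutions \cite{BP,dPKM,EGP}. In this way del Pino, Kowalczyk and Musso \cite{dPKM} obtained $N$ blow-up points for every $N$ when $Z=\emptyset$ and $\Omega$ has a hole, and for $N<1+\alpha_p$ when $Z=\{p\}$. For several sources, D'Aprile \cite{DA} obtained $N$ blow-up points in $\Omega\setminus Z$ under the two hypotheses
\begin{gather}
\alpha_p\notin\{1,\dots,N-1\}\quad\hbox{for all }p\in Z,\label{nonres}\\
N\le\sum_{p\in Z}\lceil\alpha_p\rceil.\label{range}
\end{gather}
The second one makes her max-min scheme possible. The first one prevents $1+\alpha_p$ points from collapsing onto $p$.

A counterpart on closed surfaces, again under a non-resonance condition, is due to D'Aprile and Esposito \cite{DE}. Chen, Li, Li and Wei \cite{CLLW} have classified the blow-up solutions in the disc with one source at the centre. Blow-up at the sources is studied in \cite{Es,DWZ1,DWZ2}. Battaglia \cite{Ba} proved that the mass is bounded if $\Omega$ is simply connected and there is one source. Finally, the degree formula of Chen and Lin \cite{CL} implies that blow-up with mass $8\pi N$ occurs whenever the degree of the mean field equation jumps at $8\pi N$. It does not locate the blow-up points, and the jump often vanishes. For instance, neither \cite{DA} nor \cite{CL} applies to a simply connected domain with two sources of weights $1$ and $n\in\N$ when $2\le N\le n$, or to an annulus with integer weights when $N>\sum_p\alpha_p$.

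The purpose of this paper is to find, for arbitrary weights, exactly which values of $N$ can be guaranteed. Our main result is the following.

\begin{theorem}\label{th1}
Let $N\ge1$ be an integer, and assume at least one of the following:
\begin{enumerate}
\item[(H1)] $\Omega$ is not simply connected;
\item[(H2)] at least two of the weights $\alpha_p$ are not integers;
\item[(H3)] $N\le1+\sum_{p\in Z}\alpha_p$.
\end{enumerate}
Then for every small $\e>0$ problem \eqref{P} has a solution $u_\e$, and the mass of $u_\e$ tends to $8\pi N$. Every sequence $\e\to0$ has a subsequence along which, for some finite set $S\subset\Omega$,
\begin{gather}
\e^2e^{u_\e}\rightharpoonup8\pi\sum_{x\in S}(1+\alpha_x)\delta_x\quad\hbox{as measures on }\overline\Omega,\label{conc}\\
u_\e=8\pi\sum_{x\in S}(1+\alpha_x)G(\cdot,x)-4\pi\sum_{p\in Z}\alpha_pG(\cdot,p)+o(1)\label{prof}
\end{gather}
locally uniformly in $\overline\Omega\setminus S$. Moreover $\alpha_p\in\{1,\dots,N-1\}$ for every $p\in S\cap Z$.
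\end{theorem}

Condition \eqref{range} implies (H2) or (H3), so Theorem \ref{th1} contains the result of \cite{DA}. If there are two sources and \eqref{nonres} holds, then either (H2) holds or some weight is at least $N$. Hence \eqref{range} is superfluous.

\begin{corollary}\label{cor}
Assume that $Z$ has at least two points or that $\Omega$ is not simply connected. Then for every $N$ satisfying \eqref{nonres} there are solutions of \eqref{P} blowing up at exactly $N$ points, all in $\Omega\setminus Z$.
\end{corollary}

Hypothesis \eqref{nonres} can be dropped as well if the domain is generic. For a complex polynomial $R$ set
$$\phi_R(z)=z+R(z)\prod_{p\in Z}(z-p).$$
If $R$ has bounded degree and small coefficients, $\phi_R$ is conformal on $\overline\Omega$ and fixes $Z$.

\begin{theorem}\label{th2}
Assume one of {\rm(H1)--(H3)}. For almost every small $R$ of degree less than $3N$, the solutions given by Theorem \ref{th1} in the domain $\phi_R(\Omega)$ blow up at exactly $N$ points, all outside $Z$.
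\end{theorem}

The next two results show that these statements are optimal. The first covers every case in which (H1)--(H3) all fail.

\begin{theorem}\label{th3}
Let $Z'\subset\C$ be a finite set containing $0$, with positive weights which are integers except possibly at $0$. Let $\Omega$ be the unit disc and $Z=dZ'$, with the same weights. If $d>0$ is small, then there is no integer $N>1+\sum_p\alpha_p$ for which \eqref{P} has a sequence of solutions with $\e\to0$ and mass tending to $8\pi N$.
\end{theorem}

One would like to delete \eqref{nonres} from the theorem of \cite{DA} and keep its conclusion in every domain. This is impossible.

\begin{theorem}\label{th4}
There are $p_-,p_+,\tau\in(0,1)$ with the following property. Let $\Omega$ be the unit disc, $Z=\{0,p_-,p_+\}$, $\alpha_0=\tau$ and $\alpha_{p_\pm}=1$, so that $N=3$ satisfies \eqref{range}. Then every sequence of solutions of \eqref{P} with $\e\to0$ and mass tending to $24\pi$ blows up at $p_-$ or at $p_+$.
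\end{theorem}

Thus (H1)--(H3) describe exactly when existence is ensured by the weights and the topology of $\Omega$. We do not know whether in Theorem \ref{th2} one may move the sources instead of the boundary.

Let us outline the proof of Theorem \ref{th1}. We do not reduce the problem to $\Psi$, so the loss of compactness behind \eqref{nonres} never has to be excluded. Let $b$ be the number of holes of $\Omega$, and let $Z_*$ be the set of sources with non-integer weight.

If $b+\#Z_*\le1$, we apply a min-max argument directly to the energy functional and read the mass from the critical level. The main new tool is Proposition \ref{MT}: after multiplying $e^v$ by $|Q|^2$, for a suitable monic polynomial $Q$ of degree $N-1$, the Moser--Trudinger constant is divided by $N$. We use it on the set of those $v$ for which a fixed polynomial, vanishing at the sources or in the hole, is an orthogonal polynomial of the measure $e^vdx$. The idea that vanishing moments improve the inequality is due, for singular Liouville equations, to Bartolucci and Malchiodi \cite{BMa}, who used angular moments around a source; see also \cite{CH}. Our test functions are modelled on those of \cite{DM}. For variational results at non-critical values of the mass we refer to \cite{BMa,AHWZ}.

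If $b+\#Z_*\ge2$, existence rests on the formula of Chen and Lin. What we add is a localization of the degree which keeps the blow-up points away from $Z_*$.

Section 2 describes the limits of solutions. Sections 3 and 4 contain the min-max argument and the degree argument. Theorem \ref{th2} is proved in Section 5, and Theorems \ref{th3} and \ref{th4} in Section 6. The blow-up analysis is carried out in Appendix A. The letters $c,C$ stand for positive constants which may change at each occurrence.

\section{The limit configurations}

Put $a=\exp(-4\pi\sum_p\alpha_pG(\cdot,p))$. Then $0\le a\le1$, and $a$ vanishes like $|x-p|^{2\alpha_p}$ at $p$. For $v=u-\log a$, problem \eqref{P} becomes
\begin{equation}\label{Pv}
-\Delta v=\e^2ae^v\ \hbox{ in }\Omega,\qquad v=0\ \hbox{ on }\partial\Omega.
\end{equation}
Its solutions are positive, and they are the critical points of
$$I_\e(v)=\frac12\into|\nabla v|^2-\e^2\into ae^v,\qquad v\in H^1_0(\Omega).$$

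Given a finite set $S\subset\Omega$, let $u_S$ be the right-hand side of \eqref{prof} without the term $o(1)$. Near a point $x\in S$ with $\alpha_x\in\N\cup\{0\}$ we have
$$e^{u_S/2}=|\omega|,$$
where $\omega$ is meromorphic, has a pole of order $2+\alpha_x$ at $x$, and is unique up to a constant of modulus one. We call $S$ an \emph{$N$-equilibrium} if
\begin{equation}\label{equil}
\sum_{x\in S}(1+\alpha_x)=N,\qquad\alpha_x\in\N\cup\{0\}\ \hbox{ and }\ \Res_x\omega=0\quad\hbox{for all }x\in S.
\end{equation}
When $S\cap Z=\emptyset$, this says that the points of $S$ form a critical point of $\Psi$.

\begin{proposition}\label{blow}
Let $v_k$ solve \eqref{Pv} with parameters $\e_k>0$ and weights $\alpha_p^k\to\alpha_p>0$, and assume that the masses $\rho_k$ are bounded.
\begin{enumerate}
\item[(i)] If $\inf_k\e_k>0$, then $v_k$ is bounded in $L^\infty(\Omega)$.
\item[(ii)] If $\e_k\to0$, then along a subsequence there is a finite, possibly empty, set $S\subset\Omega$ such that \eqref{conc} holds and $v_k\to8\pi\sum_{x\in S}(1+\alpha_x)G(\cdot,x)$ in $C^1_{\rm loc}(\overline\Omega\setminus S)$.
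\item[(iii)] If in {\rm(ii)} the weights do not depend on $k$, then $\Res_x\omega=0$ at every $x\in S$ with $\alpha_x\in\N\cup\{0\}$, and
$$I_{\e_k}(v_k)=2\rho_k|\log\e_k|+O(1).$$
\end{enumerate}
\end{proposition}

Parts (i) and (ii) are known \cite{BrM,NS,BT}. Appendix A proves all three parts together.

\section{A min-max argument: proof of Theorem \ref{th1} when $b+\#Z_*\le1$}

Throughout this section $n=N-1$ and $L=|\log\e|$. We fix a monic polynomial $P$ of degree $n$ as follows.
\begin{itemize}
\item If $b=1$, then $P=(z-z_0)^n$, where $z_0\notin\overline\Omega$ lies in the hole.
\item If $b=0$, then (H3) holds and at most one weight is not an integer, so $n\le\sum_p\lfloor\alpha_p\rfloor$. We take $P=\prod_p(z-p)^{n_p}$ with integers $0\le n_p\le\alpha_p$ of sum $n$.
\end{itemize}
In both cases
\begin{equation}\label{aP}
a\le C|P|^2\quad\hbox{in }\Omega.
\end{equation}
Define
$$\Sigma=\Big\{v\in H^1_0(\Omega)\ \Big|\ \e^2\into ae^v=1,\quad\into z^j\,\overline P\,e^v=0\ \hbox{ for }0\le j<n\Big\}.$$
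We will construct a compact set $D\subset\C^n\times\R$ and a continuous map $\gamma_0:D\to H^1_0(\Omega)$ such that, as $\e\to0$:
\begin{enumerate}
\item[(P1)] $\inf_\Sigma I_\e\ge16\pi NL-o(L)$;
\item[(P2)] $\max_DI_\e\circ\gamma_0\le16\pi NL+o(L)$ and $\max_{\partial D}I_\e\circ\gamma_0\le16\pi nL+o(L)$;
\item[(P3)] the image of every continuous $\gamma:D\to H^1_0(\Omega)$ with $\gamma=\gamma_0$ on $\partial D$ meets $\Sigma$.
\end{enumerate}

Let us see that these properties give the theorem. We have
$$I_\e(v)-\tfrac14I_\e'(v)v\ge\tfrac14\|\nabla v\|_2^2-C,$$
and $v\mapsto e^v$ is compact from $H^1_0$ to $L^2$. Hence $I_\e$ satisfies the Palais--Smale condition. By (P1)--(P3) and the deformation lemma, $\inf_\gamma\max_DI_\e\circ\gamma$ is a critical value for small $\e$. So there are solutions $v_\e$ with
\begin{equation}\label{level}
I_\e(v_\e)=16\pi NL+o(L).
\end{equation}
Let $\rho_\e$ be their mass. Since $\e^2ae^{v_\e}\le\e$ where $v_\e\le L$,
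$$I_\e(v_\e)=\e^2\into ae^{v_\e}\Big(\frac{v_\e}2-1\Big)\ge\Big(\frac L2-1\Big)(\rho_\e-C\e)-C\e.$$
Thus $\rho_\e$ is bounded, and \eqref{level} together with Proposition \ref{blow} gives $\rho_\e\to8\pi N$. The limit set $S$ satisfies $\sum_{x\in S}(1+\alpha_x)=N$. As $\#Z_*\le1$, this forces $S\cap Z_*=\emptyset$. Therefore $S$ is an $N$-equilibrium, and Theorem \ref{th1} follows.

\subsection{An improved inequality and proof of (P1)}

\begin{proposition}\label{MT}
Let $N\ge1$ and $\delta>0$. There is a constant $C$ such that for every $v\in H^1_0(\Omega)$ one can find a monic polynomial $Q$ of degree $N-1$ with
$$\log\into|Q|^2e^v\le\Big(\frac1{16\pi N}+\delta\Big)\into|\nabla v|^2+C.$$
\end{proposition}

\begin{proof}
By scaling we may assume $\Omega\subset B(0,1)$. Extend $v$ by zero. We may assume that $E=\int|\nabla v|^2>0$. Fix $\theta\in(0,1)$. Each point of $\Omega$ is the centre of a disc of radius at most $2$ on which the integral of $|\nabla v|^2$ equals $\theta E$. By the Besicovitch theorem, some of these discs $B_i=B(x_i,r_i)$ cover $\Omega$ with universally bounded overlap. Their number is therefore at most $C/\theta$. Let $v_i$ be the average of $v$ on $B_i$. Trudinger's inequality on a disc gives, with a universal $C_0$,
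\begin{equation}\label{tru}
\log\int_{B_i}e^v\le v_i+2\log r_i+C_0\theta E+C.
\end{equation}

Put $R(i,i')=r_i+r_{i'}+|x_i-x_{i'}|$. As in the definition of Fekete points, choose indices $i_1,\dots,i_N$, with repetitions allowed, which maximize
$$\sum_{j}(v_{i_j}+2\log r_{i_j})+2\sum_{j<l}\log R(i_j,i_l).$$
Set $Q_j=\prod_{l\ne j}(z-x_{i_l})$. On $B_i$ we have $|Q_j|\le\prod_{l\ne j}R(i,i_l)$. By \eqref{tru} and the maximality in the $j$-th index,
\begin{align*}
\log\into|Q_j|^2e^v&\le\max_i\Big(v_i+2\log r_i+2\sum_{l\ne j}\log R(i,i_l)\Big)+C_0\theta E+C\\
&\le v_{i_j}+2\sum_{l=1}^N\log R(i_j,i_l)+C_0\theta E+C,
\end{align*}
where now $C$ depends on $\theta$. Let $\nu_i$ be the normalized area measure of $B_i$ and $\nu=\sum_j\nu_{i_j}$. Summing over $j$,
\begin{equation}\label{sum}
\sum_j\log\into|Q_j|^2e^v\le\int v\,d\nu+2\sum_{j,l}\log R(i_j,i_l)+NC_0\theta E+C.
\end{equation}

The logarithmic potential of $\nu_i$ at $y$ is at most $\frac12-\log\max\{r_i,|y-x_i|\}$. If $r_{i'}\le r_i$ and $y\in B_{i'}$, this maximum is at least $R(i,i')/4$. Hence the Green energy $\mathcal G$ of $\nu$ in $B(0,4)$ satisfies
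$$\mathcal G\le-\frac1{2\pi}\sum_{j,l}\log R(i_j,i_l)+C.$$
By the Cauchy--Schwarz inequality in $H^1_0(B(0,4))$,
$$\int v\,d\nu\le\sqrt{E\mathcal G}\le\frac E{16\pi}+4\pi\mathcal G\le\frac E{16\pi}-2\sum_{j,l}\log R(i_j,i_l)+C.$$
The double sums cancel in \eqref{sum}. So one of the $Q_j$ has the required property, provided $C_0\theta\le\delta$.
\end{proof}

Let $v\in\Sigma$ and let $Q$ be monic of degree $n$. Then $Q-P$ is orthogonal to $P$ in $L^2(e^vdx)$, so $\into|P|^2e^v\le\into|Q|^2e^v$. By \eqref{aP} and Proposition \ref{MT},
$$2L=\log\into ae^v\le\Big(\frac1{16\pi N}+\delta\Big)\into|\nabla v|^2+C_\delta.$$
Since $I_\e(v)=\frac12\into|\nabla v|^2-1$ and $\delta$ is arbitrary, (P1) follows.

\subsection{Definition of $D$, $\gamma_0$, and proof of (P2)}

We use a theorem of Carath\'eodory \cite[\S4.1]{GS}: for every $\cc\in\C^m$ there is exactly one nonnegative measure $\sigma_\cc$ on the unit circle, supported on at most $m$ points, such that
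$$\int\zeta^{-j}d\sigma_\cc=c_j,\qquad j=1,\dots,m.$$
By Vandermonde's determinant, these moments cannot all vanish for a nonzero measure of this kind. Compactness and uniqueness then show that the total mass of $\sigma_\cc$ is comparable to $|\cc|$ and that $\cc\mapsto\sigma_\cc$ is weakly continuous.

For each zero $p$ of $P$, of multiplicity $n_p$, choose a loop $\Gamma_p:\mathbb S^1\to\Omega\setminus Z$ as follows. If $b=1$, then $p=z_0$ and we take any loop winding once around $z_0$. If $b=0$, we take $\Gamma_p(\zeta)=p+r\zeta$ with a small fixed $r$. For $\cc=(\cc_p)\in\prod_p\C^{n_p}=\C^n$ put
$$\nu_\cc=|P|^{-2}\sum_p(\Gamma_p)_*\sigma_{\cc_p}.$$
This measure has at most $n$ atoms. Fix also $x_0\in\Omega\setminus Z$, and a cut-off function $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ which equals $1$ near $x_0$ and near the loops. With $k_\e(x)=\max\{\e,|x|\}^{-4}$, define
\begin{gather*}
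D=\{(\cc,s)\in\C^n\times[0,\infty)\ |\ |\cc|+s\le L^2\},\\
\gamma_0(\cc,s)=\chi\log(1+k_\e*\nu),\qquad\hbox{where }\nu=\nu_\cc+s\delta_{x_0}.
\end{gather*}
The map $\gamma_0$ is continuous, because $y\mapsto k_\e(\cdot-y)$ is continuous with values in $H^1(\Omega)\cap C(\overline\Omega)$.

Since $|\nabla k_\e|\le4k_\e/\max\{\e,|x|\}$, we have
$$|\nabla\log(1+k_\e*\nu)|\le\frac4{\max\{\e,\dist(x,\operatorname{supp}\nu)\}}.$$
Moreover $k_\e*\nu\le CL^2$ where $\chi<1$. So if $\nu$ has $m$ atoms,
\begin{equation}\label{dir}
\frac12\into|\nabla\gamma_0|^2\le16\pi mL+O(\log^2L).
\end{equation}
Since $\int_{\R^2}k_\e=2\pi\e^{-2}$, for each $\varphi\in C(\overline\Omega)$ we have, uniformly on $D$,
\begin{equation}\label{mom}
\e^2\into\varphi\,e^{\gamma_0}=2\pi\int\varphi\,d\nu+o(1)(1+|\cc|+s).
\end{equation}
Now $m\le N$ on $D$, and $m\le n$ on the face $s=0$. On the face $|\cc|+s=L^2$, \eqref{mom} gives $\e^2\into ae^{\gamma_0}\ge cL^2$, so $I_\e\circ\gamma_0<0$ there. Together with \eqref{dir} this proves (P2).

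\subsection{Proof of (P3)}

For each zero $p$ of $P$ and $1\le j\le n_p$, set $\varphi_{p,j}=|P|^2(z-p)^{-j}$, and let $\boldsymbol\varphi$ be the vector of these $n$ continuous functions. The polynomials $P/(z-p)^j$ form a basis of the polynomials of degree less than $n$. Hence
$$\Sigma=\Theta^{-1}(0,1),\qquad\Theta(v)=\e^2\Big(\into\boldsymbol\varphi\,e^v,\ \into ae^v\Big)\in\C^n\times\R.$$
It suffices to prove that $\deg(\Theta\circ\gamma_0,D,(0,1))\ne0$.

The map $\mathcal M(\cc)=\int\boldsymbol\varphi\,d\nu_\cc$ is positively homogeneous. We claim that it vanishes only at $0$ and has degree one.
\begin{itemize}
\item If $b=0$, then $r^j\mathcal M_{p,j}(\cc)=c_{p,j}+O(r|\cc|)$, and the claim holds for small $r$.
\item If $b=1$, then $\mathcal M_j(\cc)=\int(\Gamma_{z_0}-z_0)^{-j}d\sigma_\cc$. By Vandermonde's determinant this vector is nonzero for $\cc\ne0$ and for every loop in $\C\setminus\{z_0\}$. Deforming the loop into $z_0+\zeta$ deforms $\mathcal M$ into the identity.
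\end{itemize}

For $t\in[0,1]$ consider
$$\Theta_t(\cc,s)=2\pi\Big(\mathcal M(\cc)+ts\,\boldsymbol\varphi(x_0),\ \ t\int a\,d\nu_\cc+s\,a(x_0)\Big).$$
If $\Theta_t(\cc,s)=(0,1)$, then $|\cc|\le Cs$ and $0<s\le C$. So this does not happen on $\partial D$ when $\e$ is small. Furthermore
$$|\Theta_1-(0,1)|\ge c(1+|\cc|+s)\quad\hbox{on }\partial D.$$
Indeed, on the face $s=0$ we use $|\mathcal M(\cc)|\ge c|\cc|$ and $\Theta_1(0,0)=0$, and on the other face the last component of $\Theta_1$ is at least $cL^2$. By \eqref{mom}, $\Theta\circ\gamma_0$ therefore has the same degree as $\Theta_1$, hence as $\Theta_0$. The degree of $\Theta_0$ is that of $\mathcal M$, namely one. This proves (P3).

\section{A degree argument: proof of Theorem \ref{th1} when $b+\#Z_*\ge2$}

Let $\mathcal K$ be the inverse of the Dirichlet operator $-\Delta$. We recall the following result of Chen and Lin \cite[Theorem 1.4]{CL}; see also \cite[Theorem 1.3]{GZ}.

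\begin{theorem}[Chen--Lin]\label{CL}
Expand
$$(1-x)^{1-b-\#Z}\prod_{p\in Z}(1-x^{1+\alpha_p})=\sum_{s\ge0}g_sx^s.$$
Suppose that $\rho>0$ is not of the form $8\pi\big(m+\sum_{p\in Y}(1+\alpha_p)\big)$ with $m\in\N\cup\{0\}$ and $Y\subset Z$. Then the Leray--Schauder degree of $v\mapsto v-\rho\,\mathcal K(ae^v)/\into ae^v$ on large balls is $d_\rho=\sum_{s<\rho/8\pi}g_s$.
\end{theorem}

Choose a path of weights $\alpha_p(t)$, $t\in[0,1]$, starting from the given ones. The integer weights stay fixed, the others stay non-integer, and at $t=1$ no nonempty subset of $Z_*$ has integer total weight. Let $a_t$ be the corresponding coefficient, and write $\mu=\e^2a_te^vdx$.

\medskip
\noindent\textbf{Step 1.} \emph{Separation from $Z_*$.}
Let $\mathcal L$ be the set of all weak limits, of total mass $8\pi N$, of measures $\mu$ given by solutions with $\e_k\to0$ and $t_k\in[0,1]$. A diagonal argument shows that $\mathcal L$ is weakly closed. We claim that there is a neighbourhood $W$ of $Z_*$ such that every element of $\mathcal L$ without atoms in $Z_*$ vanishes on $\overline W$.

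By Proposition \ref{blow}, all the atoms of such an element have mass in $8\pi\N$. If the claim were false, a limit of such elements would have an atom with mass in $8\pi\N$ at some $q\in Z_*$. This limit belongs to $\mathcal L$, so the mass of that atom is $8\pi(1+\alpha_q(t))$ for some $t$, a contradiction.

\medskip
\noindent\textbf{Step 2.} \emph{The localized degree.}
Put
$$U_{t,\e}=\{v\in H^1_0(\Omega)\ |\ |\mu(\Omega)-8\pi N|<1,\ \mu(W)<1\}.$$
Consider solutions in $\overline{U}_{t_k,\e_k}$ with $\e_k\to0$. Any limit measure has no atoms in $Z_*$. Its mass is therefore a multiple of $8\pi$, and so equals $8\pi N$. By Step 1 it vanishes on $\overline W$. Hence, for small $\e$, there is no solution on $\partial U_{t,\e}$ for any $t$.

For fixed $\e$ the solutions in $U_{t,\e}$ are bounded uniformly in $t$, by Proposition \ref{blow}(i). So the degree $\mathbf d$ of $v\mapsto v-\e^2\mathcal K(a_te^v)$ in $U_{t,\e}$ is well defined and independent of $t$.

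\medskip
\noindent\textbf{Step 3.} \emph{Computation at $t=1$.}
Let $\rho_\pm=8\pi N\pm\sigma$, where $\sigma\in(0,1)$ is so small that $8\pi N$ is the only value in $[\rho_-,\rho_+]$ excluded in Theorem \ref{CL}. For $(v,\lambda)\in H^1_0(\Omega)\times\R$ set
\begin{gather*}
F=v-\lambda\mathcal K(a_1e^v),\qquad\rho=\lambda\into a_1e^v,\\
\psi=\min\{\rho-\rho_-,\ \rho_+-\rho,\ \lambda-\e^2\}.
\end{gather*}
The zeros of $(F,\psi-s)$ with $s\ge0$ form a bounded set by Proposition \ref{blow}(i), and there are none for $s>\sigma$. So $(F,\psi)$ has total degree zero.

By Proposition \ref{blow}(ii), for small $\e$ every zero of $F$ with $\rho=\rho_\pm$ has $\lambda>\e^2$. Moreover the zeros of $F$ with $\lambda=\e^2$ and $\rho_-\le\rho\le\rho_+$ are exactly the solutions in $U_{1,\e}$. Indeed, their limit measures have mass $8\pi N$, so they have no atoms in $Z_*$ by the choice of $\alpha(1)$, and Step 1 applies. The converse inclusion was seen in Step 2.

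The zeros of $(F,\psi)$ thus split into three disjoint compact sets, on which $\rho=\rho_-$, $\rho=\rho_+$ and $\lambda=\e^2$ respectively. Near the first set, divide $\psi$ by $\into a_1e^v$ and replace $\lambda$ in $F$ by $\rho_-/\into a_1e^v$. These homotopies do not change the zeros, and they show that the local degree is $d_{\rho_-}$. In the same way the second set contributes $-d_{\rho_+}$. The third contributes $\mathbf d$. Hence
$$\mathbf d=d_{\rho_+}-d_{\rho_-}=g_N.$$
At $t=1$ the terms involving $x^{1+\alpha_q}$, $q\in Z_*$, do not contribute to integer powers of $x$. So $g_N$ is the coefficient of $x^N$ in
$$(1-x)^{1-b-\#Z_*}\prod_{p\in Z\setminus Z_*}(1+x+\dots+x^{\alpha_p}),$$
which is positive because $b+\#Z_*\ge2$.

Consequently $U_{0,\e}$ contains a solution for every small $\e$. By Step 2 and Proposition \ref{blow}, its limit sets are $N$-equilibria. The proof of Theorem \ref{th1} is complete.\qed

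\begin{remark}
A boundary of class $C^2$, as in \cite{DA}, is enough. More regularity is used only in quoting Theorem \ref{CL}. That formula extends to $C^2$ domains by deformation to a smooth one, since the estimates of Appendix A are uniform under $C^2$ convergence of the domains.
\end{remark}

\section{Perturbation of the domain: proof of Theorem \ref{th2}}

We show that, for almost every small $R$, no $N$-equilibrium of $\phi_R(\Omega)$ meets $Z$. Transversality under domain variations was used for $\Psi$ in \cite{BMP}. Here it is elementary, because the equations are affine in $R$.

Fix a nonempty set $Y\subset Z\setminus Z_*$ and an integer $m\ge0$ with $m+\sum_{p\in Y}(1+\alpha_p)=N$. There are finitely many such choices. Let $S=Y\cup\{\eta_1,\dots,\eta_m\}$, with distinct $\eta_j\in\Omega\setminus Z$. By the conformal invariance of $G$, the set $\phi_R(S)$ is an $N$-equilibrium of $\phi_R(\Omega)$ if and only if
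\begin{equation}\label{lin}
\Res_x(\omega\,\phi_R')=0\qquad\hbox{for all }x\in S.
\end{equation}
Here the germs $\omega$ refer to $\Omega$ and $S$, and locally they can be chosen smooth in $\eta$.

The residue at $x$ depends on the derivatives of $R$ at $x$ up to order $2$ if $x=\eta_j$, and up to order $1+\alpha_x$ if $x\in Y$. The highest derivative has a nonzero coefficient. These jets consist of $3m+\sum_{p\in Y}(2+\alpha_p)\le3N$ numbers, which can be prescribed freely by Hermite interpolation. So, for fixed $\eta$, \eqref{lin} is a system of $m+\#Y$ independent complex affine equations for $R\in\C^{3N}$.

The pairs $(R,\eta)$ solving \eqref{lin} therefore form a smooth manifold of real dimension $6N-2\#Y<6N$. Its projection to $\C^{3N}$ has measure zero.\qed

\section{The disc: proof of Theorems \ref{th3} and \ref{th4}}

In this section $\Omega$ is the unit disc, $0\in Z$, and $\alpha_p\in\N$ for $p\ne0$. We write $A=\sum_p\alpha_p$, we let $\beta\in[0,1)$ be the fractional part of $\alpha_0$, and we denote by $\langle\cdot\rangle$ the mean over the unit circle. By Proposition \ref{blow}, solutions whose mass tends to $8\pi N$ produce an $N$-equilibrium $S$. So both theorems are statements about equilibria.

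List the points of $S$ as $\xi_1,\dots,\xi_N$, repeating each $x$ exactly $1+\alpha_x$ times. With $B_x=(z-x)/(1-\bar xz)$, the germs $\omega$ are branches of
$$\omega=\prod_{p\in Z}B_p^{\alpha_p}\prod_{j=1}^NB_{\xi_j}^{-2}.$$
As the residues vanish, $\omega$ has a primitive $f=z^\beta g$, where $g$ is meromorphic on the closed disc and its poles, with multiplicity, are the $\xi_j$. If $\beta>0$ we take $f=\int_0^z\omega$, so that $g(0)=0$. If $\beta=0$ we normalize by $\langle g\rangle=0$. On the unit circle
\begin{equation}\label{laur}
\omega=\sum_{j\in\mathbb Z}c_jz^{j-1+\beta},\qquad g=\sum_{j\in\mathbb Z}\frac{c_j}{j+\beta}z^j,
\end{equation}
the term $j=0$ being absent when $\beta=0$.

The function
$$\kappa=1+\frac{z\omega'}\omega=1+\sum_p\alpha_p\frac{zB_p'}{B_p}-2\sum_j\frac{zB_{\xi_j}'}{B_{\xi_j}}$$
is real on the unit circle, where $zB_x'/B_x$ is the Poisson kernel. Setting $\Lambda=\langle\kappa^2\rangle^{1/2}$, we get
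\begin{equation}\label{CS}
\langle\kappa\rangle=1+A-2N,\qquad|1+A-2N|\le\Lambda.
\end{equation}
The Schwarzian derivative $T=(\omega'/\omega)'-\frac12(\omega'/\omega)^2$ of $f$ satisfies
\begin{equation}\label{Tk}
z^2T=z\kappa'+\tfrac12(1-\kappa^2).
\end{equation}
It is holomorphic off $Z$, since there $f$ is locally univalent. Thus
$$T=\sum_{p\in Z}\Big(\frac{A_p}{(z-p)^2}+\frac{\gamma_p}{z-p}\Big)+T_{\rm reg},\qquad A_p=-\frac{\alpha_p(\alpha_p+2)}2,$$
with $T_{\rm reg}$ holomorphic on the closed disc.

\begin{lemma}\label{lim}
Fix $N$ and $\#Z$. Consider a sequence of $N$-equilibria for which all the sources tend to $0$, the weights converge, and each $\xi_j$ converges in $\overline\Omega$. If exactly $\ell$ of the $\xi_j$ tend to $0$, then $\Lambda\to|1+A-2\ell|$, where $A$ is the limit of the total weight.
\end{lemma}

\begin{proof}
Take $r>0$ smaller than the moduli of the nonzero limits. By \eqref{Tk} and Cauchy's theorem, $\Lambda^2$ is eventually equal to the mean of $\kappa^2$ over $|z|=r$. On that circle $\kappa$ converges uniformly to a function which is holomorphic in $|z|\le r$ and takes the value $1+A-2\ell$ at $0$.
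\end{proof}

\subsection{Proof of Theorem \ref{th3}}

\noindent\textbf{Step 1.} \emph{$N$ is bounded, uniformly for small $d$.}
Insert \eqref{Tk} in the Cauchy integrals over the unit circle and integrate the term with $\kappa'$ by parts. This gives
$$\sup_{|z|\le1/2}|T_{\rm reg}|+\Big|\sum_p\gamma_p\Big|\le C(1+\Lambda^2),\qquad\frac{1-\Lambda^2}2=\sum_p(A_p+p\gamma_p).$$
Put $M=1+d\sum_{p\ne0}|\gamma_p|$. The second relation gives $\Lambda^2\le CM$, and then the first gives $d|\gamma_0|\le CM$. Hence, for $p\ne0$,
$$d^2T(p+d\zeta)=\frac{A_p}{\zeta^2}+\frac{d\gamma_p}\zeta+\sum_{i\ge0}T_i\zeta^i,\qquad|T_i|\le C_iM.$$

Let $m=\alpha_p\in\N$. The equation $y''+\frac12Ty=0$ is solved by $\omega^{-1/2}$ and $f\omega^{-1/2}$. One of these is a multiple of a series $\zeta^{-m/2}\sum_{j\ge0}y_j\zeta^j$ with $y_0=1$. Its coefficients satisfy
$$2j(m+1-j)y_j=d\gamma_p\,y_{j-1}+\sum_{i=0}^{j-2}T_i\,y_{j-2-i}.$$
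For $j=m+1$ the left-hand side vanishes. Eliminating $y_1,\dots,y_m$, we obtain a polynomial relation which is homogeneous of degree $m+1$ when $d\gamma_p$ has degree $1$ and $T_i$ has degree $i+2$. The coefficient of $(d\gamma_p)^{m+1}$ in it is not zero. Therefore
$$d|\gamma_p|\le C\max_{i<m}|T_i|^{1/(i+2)}\le CM^{1/2}.$$
It follows that $M$ is bounded. So is $\Lambda$, and by \eqref{CS} so is $N$.

\medskip
\noindent\textbf{Step 2.} \emph{Conclusion.}
If the theorem is false, Step 1 yields a fixed $N>1+A$ and $N$-equilibria with $d\to0$. Along a subsequence, \eqref{CS} and Lemma \ref{lim} give
$$2N-1-A\le|1+A-2\ell|.$$
Since $1+A-2\ell\le1+A<2N-1-A$, this forces $\ell=N$. So $\omega\to z^{A-2N}$ uniformly on the unit circle. By \eqref{laur}, $g\to z^m/(m+\beta)$ uniformly there, with $m=1+A-\beta-2N<0$. Thus $g$ eventually has winding number $m$ on the circle. As $g$ has $N$ poles, the argument principle gives $m\ge-N$. This means $N\le1+A-\beta$, a contradiction.\qed

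\subsection{Proof of Theorem \ref{th4}}

For small $d>0$ and $(s,t)$ near $(10,4800)$, take
$$p_\pm=d\big(4\pm\sqrt{16-s}\big),\qquad\tau=td^6.$$
We will choose $s$ and $t$ so that every $3$-equilibrium contains $p_-$ or $p_+$. Given a $3$-equilibrium, write
$$Q=\prod_{j=1}^3(z-\xi_j)=z^3+q_1z^2+q_2z+q_3.$$

\medskip
\noindent\textbf{Step 1.} \emph{$q_1,q_2,q_3\to0$ as $d\to0$.}
By Lemma \ref{lim}, $\limsup\Lambda\le\max_{0\le\ell\le3}|3-2\ell|=3$, while $\langle\kappa\rangle\to-3$. So $\kappa\to-3$ in $L^2$ of the circle. Its Fourier coefficients show that $\sum_j\xi_j^m\to0$ for $m=1,2,3$, which gives the claim.

\medskip
\noindent\textbf{Step 2.} \emph{Three equations for $Q$.}
Define $\phi_i$ and $\psi_i$ by
$$\sum_{i\ge0}\phi_ix^i=\frac{1-8dx+sd^2x^2}{(1+q_1x+q_2x^2+q_3x^3)^2}=\Big(\sum_{i\ge0}\psi_ix^i\Big)^{-1},$$
and put $\psi_i=0$ for $i<0$. On the unit circle $\omega=z^{\tau-4}(\sum\phi_iz^{-i})(\sum\bar\psi_iz^i)$. So the coefficients in \eqref{laur} are
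$$c_{m-3}=\sum_{i\ge0}\phi_i\bar\psi_{i+m}.$$
The function $Qg$ is holomorphic in the disc and vanishes at $0$. Hence
\begin{equation}\label{sys}
\frac{c_{m-3}}{m-3+\tau}+\frac{q_1c_{m-2}}{m-2+\tau}+\frac{q_2c_{m-1}}{m-1+\tau}+\frac{q_3c_m}{m+\tau}=0,\qquad m=-1,-2,0.
\end{equation}
Let $\varrho=\max\{d,|q_1|,|q_2|^{1/2},|q_3|^{1/3}\}$. Then $\phi_i$ and $\psi_i$ are $O((C\varrho)^i)$. After multiplying the last equation by $\tau$, the system \eqref{sys} reads
\begin{equation}\label{sys2}
\frac{\phi_1}4+\frac{q_1}3=O(\varrho^3),\qquad\frac{\phi_2}5+\frac{q_1\phi_1}4+\frac{q_2}3=O(\varrho^4),\qquad q_3\bar\psi_3-\frac\tau3=O(\varrho^8).
\end{equation}
Here
\begin{align*}
\phi_1&=-8d-2q_1,\qquad\phi_2=sd^2+16dq_1+3q_1^2-2q_2,\\
\psi_3&=2q_3+2q_1q_2+8d(q_1^2+2q_2)+2(64-s)d^2q_1+(512-16s)d^3.
\end{align*}
If $d/\varrho\to0$ along a sequence, \eqref{sys2} gives in turn $q_1=o(\varrho)$, $q_2=o(\varrho^2)$ and $q_3=o(\varrho^3)$, which is absurd. So the numbers $\hat q_j=q_j/d^j$ are bounded.

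\medskip
\noindent\textbf{Step 3.} \emph{There are only two candidates.}
Divide the three equations by $d$, $d^2$ and $d^6$. They become real-analytic in $(\hat q,d,s,t)$ up to $d=0$, where they are equivalent to
$$\hat q_1=-12,\qquad\hat q_2=3s,\qquad\hat q_3\big(2\overline{\hat q_3}+128-16s\big)=\frac t3.$$
Since $s\ne8$, the last equation forces $\hat q_3$ to be real. It has the two roots
$$\hat q_3^\pm=4s-32\pm\sqrt{(4s-32)^2+t/6}.$$
At $(s,t)=(10,4800)$ they are $8\pm12\sqrt6$. There the real Jacobian of the last equation is $128(8-\hat q_3^\pm)\ne0$, and the system is triangular, so both solutions are nondegenerate.

By Step 2 and the implicit function theorem, for $(d,s,t)$ near $(0,10,4800)$ the polynomial of any $3$-equilibrium is one of two polynomials $Q^\pm$, whose scaled coefficients depend smoothly on $(d,s,t)$. These coefficients are real, because the system is invariant under conjugation.

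\medskip
\noindent\textbf{Step 4.} \emph{Choice of $s$ and $t$.}
The real functions $E_\pm=d^{-3}Q^\pm(p_\pm)$ are smooth up to $d=0$, where
$$E_\pm=\hat q_3^\pm-128+12s\mp2(16-s)^{3/2}.$$
Thus, at $d=0$,
$$E_++E_-=32(s-10),\qquad E_+-E_-=2\sqrt{(4s-32)^2+t/6}-4(16-s)^{3/2}.$$
Both expressions vanish at $(10,4800)$, and their Jacobian with respect to $(s,t)$ is invertible. So for every small $d>0$ we can choose $(s,t)$ such that $Q^+(p_+)=Q^-(p_-)=0$. With this choice every $3$-equilibrium contains $p_+$ or $p_-$.\qed

\appendix
\section{Proof of Proposition \ref{blow}}

We pass to subsequences freely. The parameters $\e_k$ are bounded, since $v_k\ge0$. Let $\mu_k=\e_k^2a_ke^{v_k}dx\rightharpoonup\mu$ on $\overline\Omega$, and let $S$ be the finite set of points $x\in\overline\Omega$ with $\mu(\{x\})\ge1$.

\medskip
\noindent\textbf{Step 1.} \emph{Convergence off $S$.}
The Brezis--Merle inequality \cite[Theorem 1]{BrM} bounds $\exp(\mathcal Kh)$ in $L^4(\Omega)$ whenever $\|h\|_1\le1$. Apply it to the restriction of $\mu_k$ to a small disc around a point outside $S$. It shows that $e^{v_k}$ is bounded in $L^4_{\rm loc}(\overline\Omega\setminus S)$. By elliptic estimates $v_k$ converges in $C^1_{\rm loc}(\overline\Omega\setminus S)$, and in $C^2_{\rm loc}(\Omega\setminus(S\cup Z))$.

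\medskip
\noindent\textbf{Step 2.} \emph{$S\cap\partial\Omega=\emptyset$.}
We use a Pohozaev identity, in the spirit of \cite{RW}. Let $x\in S\cap\partial\Omega$, let $\nu$ be the outer normal, and put $\mathbf e=\nu(x)$. Take a cut-off $\chi\ge0$ equal to $1$ near $x$, whose support contains no other point of $S\cup Z$ and on which $\mathbf e\cdot\nu\ge\frac12$. Testing \eqref{Pv} with $\chi\partial_{\mathbf e}v_k$ gives
\begin{multline*}
\frac12\int_{\partial\Omega}\chi\,(\mathbf e\cdot\nu)(\partial_\nu v_k)^2=\into\Big(\nabla\chi\cdot\nabla v_k\,\partial_{\mathbf e}v_k-\frac12\partial_{\mathbf e}\chi\,|\nabla v_k|^2\Big)\\
+\e_k^2\into\partial_{\mathbf e}(\chi a_k)(e^{v_k}-1).
\end{multline*}
The right-hand side is bounded, by Step 1 and the bound on the mass.

Now let $\varphi$ be harmonic and continuous on $\overline\Omega$, with $0\le\varphi\le1$ and $\varphi(x)=1$, and with boundary values supported in an arc of small length $l$. Then
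$$\int\varphi\,d\mu_k=-\int_{\partial\Omega}\varphi\,\partial_\nu v_k\le C\sqrt l.$$
So $\mu(\{x\})=0$, a contradiction.

\medskip
\noindent\textbf{Step 3.} \emph{Proof of {\rm(i)}.}
Let $x\in S$. Assume $x=0$, write $\alpha=\alpha_x^k\ge0$, and take a small disc $B$ centred at $0$. In $B$ we have $a_k=|z|^{2\alpha}e^{h_k}$, with $h_k$ harmonic and convergent.

By Liouville's formula at a conical point \cite{Br,CW}, the density of $\mu_k$ in $B$ is $8|f_k'|^2/(1+|f_k|^2)^2$. Here $f_k=z^{1+\alpha}g_k$ is locally univalent off $0$, and $g_k$ is meromorphic in $B$ with $g_k(0)\ne0,\infty$. The function $z^{-\alpha}f_k'$ has no zeros and only double poles, so it equals $\e_k/(\sqrt8\,Y_k^2)$ with $Y_k$ holomorphic. Put $X_k=g_kY_k$, which is holomorphic too, and set $y_1=Y_k$, $y_2=z^{1+\alpha}X_k$. Then $f_k=y_2/y_1$ and
\begin{equation}\label{rep}
w_k:=e^{-(v_k+h_k)/2}=|y_1|^2+|y_2|^2,\qquad y_1y_2'-y_1'y_2=\frac{\e_k}{\sqrt8}z^\alpha.
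\end{equation}

Since $v_k\ge0$, the functions $w_k$ are bounded. By the maximum principle so are $Y_k$ and $X_k$, and we may assume that they converge locally uniformly. As $v_k$ is unbounded near $0$, the limit $w$ of $w_k$ vanishes at $0$, that is, $Y_k(0)\to0$. But \eqref{rep} gives $(1+\alpha)Y_k(0)X_k(0)=\e_k/\sqrt8$. So $S\ne\emptyset$ implies $\e_k\to0$, which proves (i).

\medskip
\noindent\textbf{Step 4.} \emph{Proof of {\rm(ii)}.}
If $\e_k\to0$, Step 1 shows that $\mu=\sum_{x\in S}m_x\delta_x$ and $v_k\to\sum_xm_xG(\cdot,x)$. As in \cite{NS}, the function
$$T_k=\partial_z^2u_k-\tfrac12(\partial_zu_k)^2,\qquad u_k=v_k+\log a_k,$$
is holomorphic in $B\setminus\{0\}$. Since $v_k\in C^2(B)$, we have $z^2T_k\to-\alpha(\alpha+2)/2$ as $z\to0$. So this is the mean of $z^2T_k$ on circles around $0$.

The limit of $u_k$ is $2\gamma\log|z|$ plus a harmonic function, where $\gamma=\alpha_x-m_x/4\pi$. Passing to the limit on a fixed circle, we find $\gamma(\gamma+2)=\alpha_x(\alpha_x+2)$. Hence $m_x=8\pi(1+\alpha_x)$, which proves (ii). In particular $w$ is $|z|^{2+2\alpha_x}$ times a positive smooth function.

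\medskip
\noindent\textbf{Step 5.} \emph{Proof of {\rm(iii)}.}
Now $\alpha$ is fixed. The limits of $y_1$ and $y_2$ have zero Wronskian, so they are linearly dependent. We claim that, after a unitary change of the pair $(y_1,y_2)$, the function $y_1/\e_k$ converges near $0$ to a holomorphic function $\hat y$ with $\hat y(0)\ne0$.

Suppose that $\alpha$ is not an integer. Linear dependence and the order of vanishing of $w$ imply that $Y_k\to0$ and that the limit of $X_k$ does not vanish. Write $Y_k/X_k=\sum_{j\ge0}b_jz^j$. Then \eqref{rep} becomes
$$\sum_{j\ge0}(j-1-\alpha)b_jz^j=-\frac{\e_k}{\sqrt8\,X_k^2}.$$
The claim follows, because $|j-1-\alpha|\ge c$.

Suppose that $\alpha$ is an integer. Then $y_1$ and $y_2$ are holomorphic, and a matrix in $SU(2)$, which preserves \eqref{rep}, makes $y_1(z_1)=0$ at a fixed $z_1\in B\setminus\{0\}$. As $w(z_1)>0$, linear dependence gives $y_1\to0$ and $y_2\to y$, where $|y|^2=w$. On the circle $|z|=|z_1|$,
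$$\frac{y_1}{\e_k}=-\frac{y_2}{\sqrt8}\int_{z_1}^z\frac{\zeta^\alpha}{y_2^2}\,d\zeta$$
converges uniformly. By the maximum principle it converges inside as well, and the limit satisfies $\hat yy'-\hat y'y=z^\alpha/\sqrt8$. Since $y$ vanishes to order exactly $1+\alpha$ at $0$, we get $\hat y(0)\ne0$, and the claim is proved. Moreover $e^{u_S/2}=|z|^\alpha/w$, so we may take
$$\omega=\frac{z^\alpha}{y^2}=-\sqrt8\,\Big(\frac{\hat y}y\Big)'.$$
This function has zero residue.

In both cases, in a smaller disc $B'$ and with $f_k=y_2/y_1$, \eqref{rep} gives
$$v_k=4|\log\e_k|-2\log(1+|f_k|^2)+O(1).$$
The functions $\e_kf_k$ converge to $z^{1+\alpha}$ times a nonvanishing holomorphic function. By Rouch\'e's theorem $f_k$ has bounded valence in $B'$, slit along a radius if $\alpha$ is not an integer. Therefore
$$\int_{B'}\log(1+|f_k|^2)\,d\mu_k\le C\int_{\R^2}\frac{\log(1+|x|^2)}{(1+|x|^2)^2}\,dx<\infty.$$
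Outside these discs $v_k$ is bounded and $\mu_k$ has mass $O(\e_k^2)$. Hence $\into v_k\,d\mu_k=4\rho_k|\log\e_k|+O(1)$. Since $I_{\e_k}(v_k)=\frac12\into v_k\,d\mu_k-\rho_k$, part (iii) follows.\qed

\end{document}
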